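# Quantum key distribution with the fewest honest devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redundant hardware can protect quantum key distribution (QKD) against sabotaged devices. To tolerate $t_c$ colluding and misbehaving post-processing units per lab, existing protocols use $3t_c+1$ units, each handling exponentially many key shares. We determine exactly how many devices are needed. If the users receive their key shares during the session, one honest QKD pair and one honest unit per lab suffice. If they fetch the shares afterwards, an honest majority of either the pairs or the units is also necessary, and it is sufficient. If this retrieval must be guaranteed to succeed, $2t_c+1$ units are necessary and sufficient. In each case, a unit processes a single share of each raw key and no broadcast channel is used.

## I. Introduction

QKD offers information-theoretic security provided that its devices do not work for the eavesdropper, Eve. This is hard to certify, and even device-independent QKD can be broken by devices with memory [1]. Curty and Lo [2] proposed to use several devices of each kind, combining verifiable secret sharing (VSS) with privacy amplification. Zapatero and Curty [3] removed the need for Byzantine agreement and studied weaker adversaries, and the approach was demonstrated in [4].

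Against active and collaborative (AC) corruption, these protocols use $3t_c+1$ classical post-processing (CP) units per lab. This number is described as optimal in [3,4]. In [3], each unit also processes $\binom{3t_c}{t_c}$ shares of every raw key, and $(2t_c+1)^2$ links must be authenticated. The savings obtained there require corrupted devices to be passive or not to collaborate. Curty and Lo remarked that a physical broadcast channel would permit VSS with a simple honest majority.

Here we keep the AC model, assume no broadcast channel, and find the exact thresholds. We show that post-processing with plain additive shares is already secret against active devices. Redundancy is needed only to make the two final keys agree, and this can be enforced after privacy amplification by a step that we call sealing.

Our tools come from classical cryptography. One seal is an abort-only version of the honest-majority VSS of [5,6], with broadcast avoided in the spirit of [7]. Another combines algebraic manipulation detection codes [8] with dealt randomness [9] and the emulation of virtual parties [10]. The lower bounds use resampling arguments of the kind familiar from [10,11]. Related results for networks tolerate many corrupted relays [12–14], but there the end users generate secrets or exchange messages themselves, whereas ours only listen. To our knowledge, the thresholds below and the protocols for a dishonest majority of CP units are new.

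## II. Results

We use the setup of [2,3]. Alice and Bob share $n_q$ QKD pairs, each consisting of two modules and a quantum channel. Each lab also contains $n_c$ CP units, which have private authenticated channels to one another and to the local modules. Units in different labs use public channels, authenticated with pairwise pre-shared keys.

Eve controls the quantum channels. She also controls a fixed set of at most $t_q\ge0$ pairs and at most $t_c\ge1$ units per lab. Communication proceeds in synchronous rounds, in which she may speak last.

As in [2,3], each lab has a trusted endpoint that finally holds the key. We call it the *user*. The user receives messages from the local units over secure channels and outputs an $\ell$-bit key or the abort symbol $\perp$. Users send nothing and hold no pre-shared secret.

A final state is *ideal* if each user outputs either $\perp$ or a common uniform string, and this string is independent of Eve's system and of who aborts. Eve's system includes the corrupted devices. A protocol is *$\epsilon$-secure* if every attack leaves a state within trace distance $\epsilon$ of an ideal one. This agrees with the usual definition up to a factor of two.

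### A. Delivery of the key

We distinguish three ways for the key to reach the users.

- **Live.** The units may send messages to their user during the session.
- **Stored.** The users receive nothing until the labs have stopped communicating. Each user then obtains the key through a retrieval that involves only the local units.
- **Guaranteed.** Delivery is stored, and every unit first reports whether the session succeeded. The user accepts if all reports are positive and outputs $\perp$ otherwise. The probability that a user accepts and then fails to retrieve a key must be at most $\epsilon$.

Guaranteed delivery is the service provided by Proposition 3 of [3].

### B. Exact thresholds

Suppose that one honest pair yields $\ell_0$ bits with secrecy parameter $\epsilon_0$, in the sense of Sec. IV A. Let $\kappa$ be a divisor of $\ell_0$ with $2^\kappa>\max(n_q,n_c)$, and set $N=(n_q-t_q)\ell_0/\kappa$. We assume $N>t_c+1$.

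**Theorem.** *In the AC model, secure key expansion is possible if and only if $n_q>t_q$ and*

1. *for live delivery, $n_c>t_c$;*
2. *for stored delivery, $n_c>t_c$ and at least one of $n_c>2t_c$ and $n_q>2t_q$ holds;*
3. *for guaranteed delivery, $n_c>2t_c$.*

*Precisely, when these conditions hold, there is an $\epsilon$-secure protocol with*
$$\ell=(n_q-t_q)\ell_0-(t_c+1)\kappa,\tag{1}$$
$$\epsilon=(n_q-t_q)\epsilon_0+\epsilon_{\rm AU}+\mu N2^{-\kappa},\tag{2}$$
*where $\epsilon_{\rm AU}$ is the authentication error and $\mu$ is given in Table 1. When they fail, every $\epsilon$-secure protocol satisfies*
$$p^2\le3\epsilon+2^{m_0-\ell}.\tag{3}$$
*Here $p$ is the probability that both users output a key in an undisturbed run, and $m_0$ is the number of secret bits pre-shared between the labs.*

The theorem follows from Propositions 2 and 3 in Sec. IV. Equation (3) says that a reliable and secure protocol cannot output appreciably more key than it started with.

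| | Ref. [3] | Seal 1 | Seal 2 | Seal 3 |
|---|---|---|---|---|
| Delivery | guaranteed | live | stored | guaranteed |
| Minimum $n_q$ | $t_q+1$ | $t_q+1$ | $2t_q+1$ | $t_q+1$ |
| $n_c$ | $3t_c+1$ | $t_c+1$ | $t_c+1$ | $2t_c+1$ |
| Shares of a raw key per unit | $\binom{3t_c}{t_c}$ | 1 | 1 | 1 |
| Authenticated links | $(2t_c+1)^2$ | $(t_c+1)^2$ | $(t_c+1)^2$ | $2t_c+1$ |
| Storage per unit, in key lengths | $\binom{3t_c}{t_c}$ | 0 | $2n_q$ | $t_c+1$ |
| $\mu$ | – | 1 | $4n_q+1$ | $6t_c(t_c+1)^2+1$ |

**Table 1.** Resources in the AC model. Storage is given to leading order in $\ell$.

With live delivery, active corruption thus needs no more units than passive collaborative corruption does in [3]. With stored delivery, the two kinds of redundancy can replace each other. For instance, if the modules are trusted, a single honest unit per lab suffices.

### C. Performance evaluation

For $n_q=t_q+1$ and the same entropy estimates, Eq. (1) is at most $(t_c+2)\kappa$ bits below the key length of [3], including the rounding of $\ell_0$. This loss is small compared with the saving in authentication.

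Our protocol sends three messages per link. With the scheme of [15], a message $m$ costs $\lceil\log_2(2|m|/\gamma)\rceil$ secret bits for a forgery probability $\gamma$. Security relies on only one link, so $\epsilon_{\rm AU}=3\gamma$.

As an example, take $t_c=t_q=5$, blocks of $10^5$ bits and $\epsilon_{\rm AU}=5\times10^{-9}$, as in [3].

- The protocol of [3] uses 16 units per lab and 3003 shares per unit. It spends $121\times7$ tags of at least 53 bits, which is more than $4.4\times10^4$ bits.
- Seal 3 gives the same service with 11 units and one share per unit. For $\kappa=64$ and messages of up to $2^{33}$ bits, it spends 33 tags of at most 64 bits. Together with the loss in Eq. (1), this is at most 2560 bits, and the last term of Eq. (2) is below $10^{-13}$.

These figures follow directly from the formulas. We have not simulated key rates.

## III. Discussion

The threshold $3t_c+1$ is inherited from error-free VSS. QKD already allows aborts and a small failure probability, and under these conditions the threshold drops to the values above.

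The remaining obstacle is agreement. Suppose that the devices split into two groups, either of which Eve might control. One group can then show Alice its true data and show Bob freshly resampled data, and both look legitimate. If the two keys nevertheless agree, the other group can compute the key. Live delivery escapes this argument because the shares reach the users before the verification challenge is drawn.

Our protocols ask slightly more of the devices than [3] does. The modules choose their own hash seeds and, for Seal 2, deal an encoded random mask. The users evaluate and interpolate polynomials instead of taking majority votes, but they remain deterministic and silent. The lower bounds hold however much the users compute.

The lower bound for stored delivery uses the fact that different pairs share no quantum channel. We leave open whether such channels can reduce the threshold.

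## IV. Methods

Write $t=t_c$ and $\mathbb F=\mathrm{GF}(2^\kappa)$, so that addition is bitwise XOR. Fix distinct nonzero points $\xi_1,\xi_2,\ldots\in\mathbb F$. For $z\in\mathbb F^n$, let
$$h_\alpha(z)=\sum_{\nu=1}^n z_\nu\alpha^\nu .$$
If $z\ne0$ and $\alpha$ is uniform, $h_\alpha(z)$ takes any prescribed value with probability at most $n2^{-\kappa}$.

All random choices are uniform. *Additive shares* of a string are random strings whose sum is that string. A unit aborts if an expected message is missing or malformed, and it then takes no further part. Surplus units are left idle, so $n_c$ is $t+1$ or $2t+1$.

### A. The underlying QKD scheme

After the quantum communication, the modules of a pair hold raw keys $r_A,r_B$ and public data $I_A,I_B$. Bob's module includes the seeds for sifting and hashing in $I_B$.

The data $I=(I_A,I_B)$ determine whether parameter estimation passes. They also determine binary linear maps $P_A,P_B,S,H$. The sifted keys are $s_A=P_Ar_A$ and $s_B=P_Br_B$, the syndrome is $Ss_B$, and $K=Hs_B$ has $\ell_0$ bits. Any prescribed bit flips are applied by the modules.

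Let $W=s_A+s_B$ be the error pattern. We assume that, for an honest pair and any attack,
$$\tfrac12\left\|\rho_{KE'}-\pi_K\otimes\rho_{E'}\right\|_1\le\epsilon_0,\qquad E'=(E,I,Ss_B,W).\tag{4}$$
Here $E$ is Eve's system, $\pi_K$ is uniform, and $\rho$ is the subnormalised state in which the test passes.

Including $W$ is appropriate because a corrupted unit may run the decoder, as it also may in [3]. It costs nothing in phase-error analyses whose counted rounds have one qubit per side, such as those of measurement-device-independent QKD and of BB84 after squashing. In those rounds, $W$ is the outcome of $Z\otimes Z$, which commutes with the phase-error observable $X\otimes X$ (cf. [16]). Measuring $W$ and handing it to Eve therefore leaves the phase-error distribution unchanged. The uncertainty relation then gives the same lower bound $h_{\min}$ on the $\varepsilon$-smooth min-entropy of $s_B$.

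Leftover hashing [17] yields Eq. (4) with $\epsilon_0=2\varepsilon+\epsilon_{\rm PA}$ whenever
$$\ell_0\le h_{\min}-\lambda-2\log_2\frac1{2\epsilon_{\rm PA}},$$
where $\lambda$ is the syndrome length.

### B. Sealing

Suppose that each unit $i$ of a lab holds $y_i\in\mathbb F^N$. A seal consists of two protocols, Seal and Open. The first fixes a value, nominally $\sum_iy_i$, and the second delivers it to the user.

**Seal 1** ($n_c=t+1$). In Seal, every unit sends $y_i$ to the user. Open returns the sum of the vectors received in that round.

**Seal 2** ($n_c=t+1$ and $n_q>2t_q$). Let $D$ be the odd number in $\{N+2,N+3\}$. Seal runs as follows.

1. Each local module $j$ draws $w_j\in\mathbb F^N$ and $\alpha_j\in\mathbb F$. It deals additive shares of the triple $\big(w_j,\ \alpha_j,\ \alpha_j^D+h_{\alpha_j}(w_j)\big)$. This can be done when it deals its raw key. Let $w_{j,i}$ be unit $i$'s share of $w_j$.
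2. Unit $i$ draws a polynomial $f_i$ of degree at most $t_q$ with $f_i(0)=y_i$. For every $j$, it sends $d_{j,i}=f_i(\xi_j)+w_{j,i}$ to the other units. Each unit stores $d_j=\sum_id_{j,i}$.

In Open, each unit sends the user its copies of the $d_j$ and its shares of the triples. The user checks that the copies agree and that each reconstructed triple $(w,\alpha,g)$ satisfies $g=\alpha^D+h_\alpha(w)$. The user also checks that the points $(\xi_j,d_j+w_j)$ lie on a polynomial $f$ of degree at most $t_q$. Open returns $f(0)$, or $\perp$ if a check fails.

**Seal 3** ($n_c=2t+1$). Seal runs as follows. Steps 2 and 3 are performed for every ordered pair of distinct units $(m,i)$, called signer and holder.

1. Each unit $m$ draws a symmetric polynomial $F_m(x,x')$ of degree at most $t$ in each variable, with $F_m(0,0)=y_m$. It sends $F_m(\xi_i,\cdot)$ to unit $i$. The sum of the polynomials received by $i$ is its *row* $\phi_i$.
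2. The signer sets $e=\phi_m(\xi_i)$ and draws $e'\in\mathbb F^N$. To every unit $k$, called a verifier, it sends fresh keys $\alpha_k,\gamma_k,\gamma_k'\in\mathbb F$. To the holder it sends $e$, $e'$ and all the tags
$$\sigma_k=h_{\alpha_k}(e)+\gamma_k,\qquad\sigma'_k=h_{\alpha_k}(e')+\gamma'_k .$$
3. The holder aborts unless $e=\phi_i(\xi_m)$. It draws $\chi\in\mathbb F$ and sends $(\chi,\ \chi e+e',\ \chi\sigma_k+\sigma'_k)$ to each verifier $k$. On receiving $(\chi,\tilde e,\tilde\sigma)$, the verifier aborts unless $\tilde\sigma=h_{\alpha_k}(\tilde e)+\chi\gamma_k+\gamma'_k$.

In Open, each unit sends the user its row, the tags $\sigma_k$ it holds, and its keys as a verifier. Row $\phi_i$ is *valid* if, for each $m\ne i$, at least $t+1$ verifiers' keys satisfy $\sigma_k=h_{\alpha_k}(\phi_i(\xi_m))+\gamma_k$. The user takes the first $t+1$ valid rows, interpolates the points $(\xi_i,\phi_i(0))$, and returns the value at zero. If too few rows are valid, Open returns $\perp$.

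To state the properties of the seals, fix an honest unit $u$ and let Eve know the inputs of all other units. The *transcript* consists of these inputs, all messages sent or received by Eve, and all abort decisions, including whether Open returns $\perp$.

**Proposition 1.** *For Seals 1, 2 and 3 respectively, let*
$$\epsilon_S=0,\qquad\epsilon_S=n_q(N+2)2^{-\kappa},\qquad\epsilon_S=t(t+1)^2(2N+1)2^{-\kappa}.$$
*The execution can be modified on an event of probability at most $\epsilon_S$ so that the following hold.*

1. ***Commitment.*** *If no honest unit aborts during Seal, Open returns $y_u+c$ or $\perp$, where $c$ is determined by the transcript of Seal. For Seal 3, it does not return $\perp$.*
2. ***Privacy.*** *For every $\eta\in\mathbb F^N$, the replacement $y_u\mapsto y_u+\eta$ can be accompanied by a permutation of the honest randomness that leaves the transcript unchanged, for any fixed messages from Eve. For Seal 3, this changes each honest $\phi_i(0)$ by a scalar multiple of $\eta$.*

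*The bound $\epsilon_S$ remains valid if Eve learns the honest inputs and rows after Seal.*

The proof is in Supplementary Note 1.

### C. Distributed post-processing protocol

If $n_c=t+1$, we link every unit of Alice to every unit of Bob. If $n_c=2t+1$, we link only units with equal indices, and Eve can touch at most $2t$ of these links. In both cases, some link joins two honest units, which we call $a$ and $b$. The protocol does not need to know which link this is.

To *transfer* a message, each unit of the sending lab sends its copy over its links. The receiving units forward what they get to all the units in their lab, and abort unless all the copies they see agree. Hence, every honest receiving unit that continues holds the copy sent over the link $ab$.

Put $L=N-t-1$. For $z=(z',z'')\in\mathbb F^L\times\mathbb F^{t+1}$ and $\beta\in\mathbb F^{t+1}$, define the $\mathbb F$-linear map
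$$V_\beta(z)=\big(h_{\beta_i}(z')+z''_i\big)_{i=1}^{t+1}.$$
Once all quantum communication has ended, Protocol runs as follows.

1. **Distribution of data.** Each module sends its public data to all local units and deals additive shares of its raw key.
2. **Sifting and parameter estimation.** Alice's lab transfers all the $I_A^j$. Bob's units abort unless every pair passes. Each applies $S^jP_B^j$ to its share of $r_B^j$ and sends the result to the others, who add the results up. Bob's lab transfers all the $I_B^j$ and these syndromes.
3. **Information reconciliation.** Alice's units abort unless every pair passes. They compute her syndromes in the same way. Her first unit decodes each error pattern and adds it to its share of $s_A^j$.
4. **Privacy amplification.** Each unit applies $H^j$ to its share of the $j$-th sifted key and reads the result as a vector over $\mathbb F$. It combines the $n_q$ vectors with the matrix $M_{\nu j}=\xi_j^{\nu-1}$, where $1\le\nu\le n_q-t_q$. This gives $y_i\in\mathbb F^N$.
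5. **Sealing.** Both labs run Seal on the $y_i$.
6. **Error verification.** After step 5 has ended in both labs, each of Alice's first $t+1$ units draws one $\beta_i$ and sends it to all her units. The units exchange their copies of $\beta$ and abort on a mismatch. They then compute a tag $\tau$.
   - For Seals 1 and 2, they exchange the $V_\beta(y_i)$ and add them up.
   - For Seal 3, they exchange the $V_\beta(\phi_i(0))$ and abort unless these lie on a polynomial of degree at most $t$. Its value at zero is $\tau$.

   Alice's lab transfers $(\beta,\tau)$. Bob's units compute their tag in the same way and abort if it differs from $\tau$.
7. **Delivery.** Each remaining unit reports success to its user. The user outputs $\perp$ unless all $n_c$ reports arrive and Open returns some $z$. For Seals 1 and 2, the reports include $(\beta,\tau)$, and the user also requires that all copies agree and that $V_\beta(z)=\tau$. The key is $z'$.

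If no device misbehaves, Protocol aborts only when parameter estimation or decoding fails. The labs may notify each other of aborts, but security does not depend on this.

**Proposition 2.** *Protocol satisfies Eqs. (1) and (2). It provides live delivery with Seal 1, stored delivery with Seal 2, and guaranteed delivery with Seal 3.*

The proof is in Supplementary Note 2.

### D. Lower bounds

For the converse, we allow arbitrary protocols, including interactive modules and randomised users. Devices may pre-share secret strings pairwise. In an undisturbed run, the channels of different pairs act independently, and any measurement relay counts as part of its pair.

**Proposition 3.** *Equation (3) holds in each of the following cases:*

- *(a) $n_c\le t_c$;*
- *(b) $n_q\le t_q$;*
- *(c) delivery is stored, $n_c\le2t_c$ and $n_q\le2t_q$;*
- *(d) delivery is guaranteed and $n_c\le2t_c$.*

The proof is in Supplementary Note 3.

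## Supplementary Note 1: proof of Proposition 1

Eve can always corrupt an extra device and let it act honestly. In this note and the next, we therefore assume that she controls exactly $t$ units per lab and both modules of exactly $t_q$ pairs. For Seals 1 and 2, $u$ is then the only honest unit in its lab.

**Seal 1.** Take $c$ to be the sum of the vectors that the corrupted units send. Nothing in the transcript depends on $y_u$.

**Seal 2.** Modify the user to return $\perp$ whenever the reconstructed triple of an honest module differs from the dealt one by a nonzero offset $(\Delta_w,\Delta_\alpha,\Delta_g)$. This offset is determined by the transcript.

In the modified execution, $\alpha_j$ is uniform given $w_j$, the inputs and Eve's view. The real user would accept a nonzero offset only if $\alpha_j$ were a root of
$$(\alpha+\Delta_\alpha)^D+\alpha^D+h_{\alpha+\Delta_\alpha}(w_j+\Delta_w)+h_\alpha(w_j)+\Delta_g .$$
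If $\Delta_\alpha\ne0$, the coefficient of $\alpha^{D-1}$ is $\Delta_\alpha$, because $D$ is odd and $D-1>N$. If $\Delta_\alpha=0$, the polynomial is $h_\alpha(\Delta_w)+\Delta_g$, which is also nonzero. Its degree is at most $N+2$, so a union bound over the modules gives $\epsilon_S$.

*Commitment.* Let $\tilde w_{j,i}$ be the share that a corrupted unit $i$ reports in Open. The user must use $u$'s copy of $d_j$, so the value obtained at $\xi_j$ is
$$f_u(\xi_j)+c_j,\qquad c_j=\sum_{i\ne u}\big(d_{j,i}+\tilde w_{j,i}\big),$$
where $d_{j,i}$ is the message sent to $u$.

The degree test depends only on the $c_j$. The other tests also depend only on messages that Eve has sent or received. For an honest module, acceptance forces $\sum_{i\ne u}\tilde w_{j,i}=\sum_{i\ne u}w_{j,i}$, so $c_j$ was fixed during Seal.

There are at least $t_q+1$ honest modules, and their $c_j$ determine $f+f_u$. Hence $f(0)=y_u+c$, with $c$ fixed during Seal.

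*Privacy.* Let $Q$ be the polynomial of degree $t_q$ with $Q(0)=1$ that vanishes at the points of the corrupted modules. Replace $f_u$ by $f_u+Q\eta$. For each honest module, replace $w_j$ by $w_j+Q(\xi_j)\eta$, keeping $\alpha_j$ and the corrupted units' shares fixed. Every $d_{j,u}$ is unchanged, and therefore so is the transcript.

**Seal 3.** We first bound three bad events.

(i) The signer is corrupted, while the holder and verifier $k$ are honest. Define
$$\delta=\sigma_k+h_{\alpha_k}(e)+\gamma_k,\qquad\delta'=\sigma'_k+h_{\alpha_k}(e')+\gamma'_k .$$
Both are fixed before $\chi$ is drawn, and the check passes only if $\chi\delta+\delta'=0$. A pass with $\delta\ne0$ thus has probability at most $2^{-\kappa}$.

(ii) The signer and verifier $k$ are honest, while the holder is corrupted. Modify the verifier to accept only if $\tilde e=\chi e+e'$ and $\tilde\sigma=\chi\sigma_k+\sigma'_k$. The keys $\gamma_k,\gamma'_k$ mask the tags, so $\alpha_k$ is then uniform given Eve's view, the inputs and the rows. The real verifier decides differently only if $\tilde e\ne\chi e+e'$ and
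$$h_{\alpha_k}(\tilde e+\chi e+e')=\tilde\sigma+\chi\sigma_k+\sigma'_k .$$
This has probability at most $N2^{-\kappa}$.

(iii) In the situation of (ii), the holder presents in Open a value other than $e$, with a tag that the keys of $k$ verify. By the same argument, this has probability at most $N2^{-\kappa}$.

Each event concerns $t(t+1)^2$ triples $(m,i,k)$, which gives $\epsilon_S$.

*Commitment.* Suppose that no honest unit aborts. The $t+1$ honest rows determine a unique polynomial $F$, of degree at most $t$ in each variable, with $F(\xi_i,\cdot)=\phi_i$ for honest $i$. The comparisons in step 3 show that $F(x,x')+F(x',x)$ vanishes on a $(t+1)\times(t+1)$ grid. Hence $F$ is symmetric.

By linearity, $F$ is the sum of the honest $F_m$ and a polynomial interpolated from the rows that Eve dealt. Thus $F(0,0)=y_u+c$, with $c$ determined by the transcript of Seal.

Outside event (i), all $t+1$ honest verifiers support every honest row, so these rows are valid. Now suppose that a corrupted unit $i$ presents a row other than $F(\xi_i,\cdot)$. The two rows differ at some honest point $\xi_m$, where the correct value is
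$$F(\xi_i,\xi_m)=\phi_m(\xi_i)=e .$$
Validity requires the support of an honest verifier, which is event (iii).

Outside the bad events, Open therefore returns $F(0,0)$. In the modified execution, we let it do so always.

*Privacy.* Let $Q$ have degree $t$, satisfy $Q(0)=1$, and vanish at the points of the corrupted units. Replace $F_u(x,x')$ by $F_u(x,x')+Q(x)Q(x')\eta$.

The rows sent to corrupted units do not change, nor does any value $\phi_i(\xi_m)$ with $m$ corrupted. For an honest signer and holder, both $e$ and $\phi_i(\xi_m)$ change by $\zeta=Q(\xi_m)Q(\xi_i)\eta$, so their comparison is unaffected.

For each such pair, replace $e'$ by $e'+\chi\zeta$, keeping $\chi$ and all keys fixed. Then $\chi e+e'$ is unchanged, and so is
$$\chi\sigma_k+\sigma'_k=h_{\alpha_k}(\chi e+e')+\chi\gamma_k+\gamma'_k .$$
All of Eve's messages and all abort decisions are thus preserved. Finally, $\phi_i(0)$ changes by $Q(\xi_i)\eta$. ∎

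## Supplementary Note 2: proof of Proposition 2

**Reduction to a uniform string.** Give Eve control of every link except $ab$, and treat that link as perfectly authenticated at a cost $\epsilon_{\rm AU}$.

For each honest pair $j$, give her $I^j$ and the raw-key shares of all units other than $a$ and $b$. These shares are uniform and independent of the raw keys. If the pair passes, give her also $S^js_B^j$ and $W^j$.

Equation (4) applies to each honest pair, with the other pairs regarded as part of Eve. The channels that replace the different $K^j$ by fresh uniform strings commute. By the triangle inequality, we may apply all of them at a total cost $(n_q-t_q)\epsilon_0$.

Units $a$ and $b$ use the true $I^j$ of every honest pair, because each gets one half from its module and the other half from the link $ab$. If an honest pair fails, both units abort and both users output $\perp$.

Otherwise, up to terms known to Eve, $b$'s share of the syndrome is $S^js_B^j$ and $a$'s share is $S^js_B^j+S^jW^j$. Eve can therefore compute every message exchanged by the units in steps 1–4, every decoder output, and every $y_i$ other than $y_a$ and $y_b$. Since $H^js_A^j=K^j+H^jW^j$, the remaining two vectors, when they are computed, satisfy
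$$y_a=Z+\Delta_a,\qquad y_b=Z+\Delta_b,\qquad Z=\sum_{j\ \rm honest}M_{\cdot j}K^j,\tag{5}$$
where Eve knows $\Delta_a$ and $\Delta_b$. The honest columns of $M$ form an invertible Vandermonde matrix. Hence $Z$ is uniform on $\mathbb F^N$ and independent of her system.

Next, apply Proposition 1 with $u=a$ in Alice's lab and $u=b$ in Bob's, at a cost $2\epsilon_S$. The messages of step 6 depend only on inputs, rows and challenges, so the bound $\epsilon_S$ still applies.

Let $v$ be the full transcript, including the classical data just given to Eve and which users abort. Any value returned by Open has the form
$$z_A=Z+\Delta_A\qquad\text{or}\qquad z_B=Z+\Delta_B,\tag{6}$$
where the offsets are determined by the part of $v$ that precedes step 6.

**Correctness.** Suppose that both users output keys. Then no honest unit has aborted, and all honest units hold $a$'s copy of $\beta$. Let $\tau$ be the tag sent by $a$. We claim that
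$$V_\beta(z_A)=\tau=V_\beta(z_B).$$
For Seals 1 and 2, the users check this themselves. For Seal 3, the $t+1$ honest values $V_\beta(\phi_i(0))$ determine the polynomial $V_\beta(F(x,0))$. The tag computed by an honest unit is therefore $V_\beta(F(0,0))$, and the claim follows from the comparison made by $b$.

Consequently, $V_\beta(\Delta_A+\Delta_B)=0$. At least one $\beta_i$ is drawn by an honest unit after both offsets have been fixed. The probability that both users output keys while $\Delta'_A\ne\Delta'_B$ is thus at most $L2^{-\kappa}$.

**Secrecy.** The honest side is now a classical machine with uniform randomness $R$, which includes $Z$ and is independent of Eve's initial system. The final state has the form
$$\sum_v\ \sum_{R\text{ consistent with }v}\Pr[R]\ |v,R\rangle\langle v,R|\otimes\rho_v .\tag{7}$$
Here $\rho_v$ is the subnormalised state produced by those operations of Eve that correspond to $v$. It does not depend on $R$.

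Fix $v$. All honest units that evaluate $V_\beta$ use the same $\beta$, by the comparison in Alice's lab and the property of transfers. If none evaluates it, take $\beta=0$. For any $\delta\in\mathbb F^L$, put
$$\eta=\big(\delta,\ (h_{\beta_i}(\delta))_{i=1}^{t+1}\big),$$
so that $V_\beta(\eta)=0$.

Replace $Z$ by $Z+\eta$. By Eq. (5), this shifts both $y_a$ and $y_b$ by $\eta$. Apply the permutations of Proposition 1 in both labs. The transcripts of Seal and Open are unchanged. The messages and tests of steps 6 and 7 are also unchanged, since the arguments of $V_\beta$ move only by scalar multiples of $\eta$.

We have thus permuted the set of $R$ consistent with $v$ while shifting $Z'$ by an arbitrary $\delta$. By Eq. (7), $Z'$ is uniform and independent of $v$ and of Eve's system. By Eq. (6), each key equals $Z'$ plus a function of $v$. The state is therefore ideal once Bob's key is replaced by Alice's on the event bounded under Correctness.

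The total error is at most
$$\epsilon_{\rm AU}+(n_q-t_q)\epsilon_0+2\epsilon_S+L2^{-\kappa}.$$
Since $L\le N$, $N+2\le2N$ and $2N+1\le3N$, this gives Eq. (2). The key has $\kappa L$ bits, which is Eq. (1).

**Delivery.** With Seals 2 and 3, the users receive nothing before step 7, and Open is local. With Seal 3, a user accepts only if no honest local unit has aborted. Proposition 1 then shows that retrieval succeeds, except on the events already counted. ∎

## Supplementary Note 3: proof of Proposition 3

We use two consequences of $\epsilon$-security. First, the users output different keys with probability at most $\epsilon$. Second, a list of $n$ strings computed by Eve contains a given user's key with probability at most $n2^{-\ell}+\epsilon$.

We also use a standard fact. Groups of devices that start in a product state and interact only classically remain in a product state when conditioned on their messages. This holds for quantum devices too, since each message corresponds to a local operation.

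**(a)** Eve corrupts all of Alice's units and lets them behave honestly. She sees everything that Alice's user receives and runs a copy of that user. The copy's output has the same joint distribution with Bob's key as Alice's output has. Hence $p-\epsilon\le2^{-\ell}+\epsilon$.

**(b)** Eve corrupts all the modules and lets them behave honestly. Let $T$ contain the modules' pre-shared strings, all messages between modules and units, and all messages between the labs. Eve knows $T$. Let $s$ denote the remaining bits pre-shared between the labs.

Given $(T,s)$, the two users' outputs are independent. For each of the at most $2^{m_0}$ possible values of $s$, Eve samples a candidate from the conditional distribution of Alice's output. For the true $s$, the candidate has the same joint distribution with Bob's key as Alice's output has. Hence $p-\epsilon\le2^{m_0-\ell}+\epsilon$.

**(c)** Split the devices into two groups, $X$ and $Y$, without separating the modules of any pair. We can arrange that each group contains at most $t_q$ pairs and at most $t_c$ units of each lab. Eve can then corrupt either group.

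Let $T$ contain all messages and pre-shared strings between the groups, up to the moment when the labs stop communicating. Both groups know $T$. Let $x=(x_A,x_B)$ and $y=(y_A,y_B)$ be the memories of their units in the two labs at that moment. No quantum channel joins the groups, so in an undisturbed run
$$\Pr[x,y\mid T]=\Pr[x\mid T]\,\Pr[y\mid T].\tag{8}$$

In the first attack, Eve corrupts $X$ and behaves honestly up to that moment. She then draws an independent sample $\tilde x$ from $\Pr[\,\cdot\mid T]$ and loads $\tilde x_B$ into her units in Bob's lab. Both retrievals are run honestly, Alice's on $(x_A,y_A)$ and Bob's on $(\tilde x_B,y_B)$.

Let $p(T,y)$ be the conditional probability that both users output keys in an undisturbed run. By Eq. (8), given $(T,y)$, the two outputs under the attack are independent, and each has its undisturbed distribution. Both users thus output keys with probability at least
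$$\mathbb E\big[p(T,y)^2\big]\ge p^2 .$$
They output the same key with probability at least $p^2-\epsilon$.

In the second attack, Eve corrupts $Y$ and behaves honestly throughout. She knows $T$ and $y$, so she can draw $\tilde x$ herself and simulate Bob's retrieval on $(\tilde x_B,y_B)$. Her result and Alice's real output have the same joint distribution as the two outputs in the first attack. Hence $p^2-\epsilon\le2^{-\ell}+\epsilon$.

**(d)** Split Alice's units into two sets, $C_1$ and $C_2$, each of size at most $t_c$.

In the first attack, Eve corrupts $C_1$, behaves honestly through the status reports, and then falls silent. With probability at least $p$, Alice accepts and Bob outputs a key. By guaranteed delivery and correctness, Alice retrieves Bob's key with probability at least $p-2\epsilon$.

This retrieval uses only the memories of $C_2$ and the fact that all reports were positive. In a second attack, Eve corrupts $C_2$, behaves honestly, and simulates that retrieval. She obtains Bob's key with probability at least $p-2\epsilon$. Hence $p-2\epsilon\le2^{-\ell}+\epsilon$.

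Since $p^2\le p$, each of the four bounds implies Eq. (3). ∎
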